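\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmno}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remno}{Remarks}
\newtheorem*{remone}{Remark}

\def\PP{{\mathbb P}}
\def\co{{\mathcal O}}
\def\ce{{\mathcal E}}
\def\cf{{\mathcal F}}
\def\cg{{\mathcal G}}
\def\ci{{\mathcal I}}
\def\cv{{\mathcal V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title[On the classification of manifolds of small degree]{ON THE CLASSIFICATION OF MANIFOLDS OF SMALL DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 14N25, 14N30; Secondary: 14F17, 14J45.}

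\begin{document}

\begin{abstract}
We give a short proof of Ionescu's classification of non-degenerate,
linearly normal complex manifolds $X\subset\PP^n$ of degree $d\leq n$.
Le Potier's vanishing theorem, applied to a vector bundle obtained from a
linear projection of $X$, shows at the outset that $X$ is regular. The list
is then derived by direct arguments. We use neither the structure theorems
of adjunction theory nor Mori theory, and the only classification results
quoted are those for $\Delta$-genus at most one.
\end{abstract}

\maketitle

\section{Introduction}\label{S0}

Let $X\subset\PP^n$ be a connected, non-degenerate, linearly normal complex
manifold. Write $r$ for its dimension, $d$ for its degree and
$\Delta=d+r-n-1$ for its $\Delta$-genus. Ionescu \cite{I3} classified such
manifolds under the hypothesis $d\leq n$, that is, $\Delta\leq r-1$. One
consequence of his list, which settled a question of Russo and Zak, is:
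\begin{equation*}
\text{\it If $d\leq n$, then $H^1(X,\co_X)=0$.}\tag{$*$}
\end{equation*}
In this paper the order is reversed. We prove $(*)$ in a few lines and deduce
the classification from it.

Let us recall what the earlier arguments depend on. The proof in \cite{I3}
starts from the classification in \cite{I2} of manifolds whose degree is small
with respect to the codimension, which rests on adjunction theory and Mori
theory. Irrational bases are excluded separately for each type of fibration
that arises. The remaining cases are identified by means of the lists of
manifolds of sectional genus or $\Delta$-genus two and three \cite{I1}, and of
Elencwajg's classification of uniform bundles \cite{E}. Kwak and Park \cite{KP}
treat the wider range $d\leq n+2$. They obtain positivity of the anticanonical
class from Noma's theorem on double point divisors \cite{N}, and then turn to
adjunction theory for the detailed list. None of these results is used here.

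Our argument for $(*)$ is a variation on Lazarsfeld's proof of the Barth-type
theorem for branched coverings \cite{L1}. He shows that a covering of $\PP^r$
of degree $d$ gives rise to an ample vector bundle of rank $d-1$, so that
vanishing theorems yield regularity when $d\leq r$. We observe that, for a
linear projection, the linear forms on $X$ split off $n-r$ line bundles from
this bundle. What remains has rank exactly $\Delta$.

The substance of the classification lies in the range $\Delta\geq2$,
$n\geq 2r-1$. There, $(*)$ implies at once that the adjunction mapping is a
morphism to $\PP^{\Delta-1}$. As $\Delta-1<r$, it has fibres of positive
dimension, and the adjunction formula gives:
\begin{equation*}
\begin{split}
&\text{\it The components of a general fibre are either quadrics}\\
&\text{\it of dimension $r-1$ or linear spaces of dimension $r-2$.}
\end{split}\tag{$**$}
\end{equation*}
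In the first case two numerical inequalities produce the list, in all
dimensions simultaneously. In the second we show that no adjoint divisor can be
singular, which forces $X$ to be a projective bundle over $\PP^2$.

Two elementary steps are taken over from \cite{I3} and proved again below: the
use of Clifford's theorem in Lemma~\ref{adjoint}, and the presentation of a
quadric fibration as a divisor in a projective bundle. Other borrowed ideas are
credited where they occur. The results we quote are stated in
Section~\ref{S2}, and the proof is given in Section~\ref{S3}.

\section{Statement of the main result}\label{S1}

\begin{thmno}[Ionescu \cite{I3}]
Suppose that the connected complex projective manifold $X\subset\PP^n$, of
dimension $r\geq1$, is non-degenerate, linearly normal and of degree $d\leq n$.
Then $X$ belongs to one of the following classes.
\begin{enumerate}
\item[(i)] Fano manifolds with $b_2=1$.
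\item[(ii)] The following Fano manifolds:
\begin{enumerate}
\item[(a)] the classical del Pezzo manifolds {\rm(}see Theorem~{\rm B)} with
$b_2\geq2$; for these, $2\leq r\leq4$ and $3\leq d\leq8$;
\item[(b)] the Segre product of $\PP^1$ and the cubic scroll
$\mathbb F_1\subset\PP^4$, with $r=3$, $d=9$;
\item[(c)] three scrolls over $\PP^2$: $\PP(T_{\PP^2}\oplus\co(1))$, with
$r=4$, $d=10$; $\PP(\co(1)^{\oplus2}\oplus\co(2))$, with $r=4$, $d=11$; and the
Segre product $\PP^2\times\PP^3$, with $r=5$, $d=10$.
\end{enumerate}
\item[(iii)] Scrolls over $\PP^1$ {\rm(}linear sections of a Segre product
$\PP^1\times\PP^m${\rm)}, with $d\geq r\geq2$.
\item[(iv)] Divisors $X\in|2L+bF|$ in $\PP(\ce)$, embedded by $L|_X$, with
$r\geq3$. Here $\ce$ is a bundle of rank $r+1$ and splitting type $e$ on
$\PP^1$, $L$ is the tautological divisor, $F$ is a fibre, and the invariants are
given by one of the rows below.
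$$
\begin{array}{c|c|r|c|c}
 & e & b & d & n\\ \hline
{\rm(a)} & (1,\ldots,1,0,0) & 1 & 2r-1 & 2r-1\\
{\rm(b)} & (1,\ldots,1,0) & 0 & 2r & 2r\\
{\rm(c)} & (1,\ldots,1) & -1 & 2r+1 & 2r+1\\
{\rm(d)} & (1,\ldots,1) & -2 & 2r & 2r+1\\
{\rm(e)} & (1,\ldots,1,2) & -2 & 2r+2 & 2r+2
\end{array}
$$
In row {\rm(d)}, $r\geq4$ and $X$ is the Segre product of $\PP^1$ and a
quadric $Q^{r-1}$.
\end{enumerate}
\end{thmno}

\begin{remno}
(i) The manifolds in (ii)--(iv) are rational; for (iv) this follows from Tsen's
theorem. Hence, as noted in \cite{I3}, $X$ is always simply connected.

(ii) Every entry of the list is realised; see the end of Section~\ref{S3}.

(iii) The theorem does not describe class (i) further. A recent preprint of
Fedorov \cite{Fe} does so when $d\leq r-1$: such an $X$ is a complete
intersection or the Grassmannian of lines in $\PP^4$. We do not use this.
\end{remno}

\section{Conventions and prerequisites}\label{S2}

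Throughout, $X\subset\PP^n$ satisfies the hypotheses of the theorem. We put
$s=n-r$, so that
$$0\leq\Delta=d-s-1\leq r-1 .$$
The hyperplane class and the canonical class of $X$ are written $H$ and $K$,
and
$$A=K+(r-1)H$$
is the adjoint class. The genus $g$ of a smooth curve section satisfies
$2g-2=A\cdot H^{r-1}$. The space $\PP(\ce)$ parametrises rank one quotients of
$\ce$; it is called a {\it scroll} when embedded by its tautological class.
``Spanned'' means generated by global sections.

We use freely the theorems of Bertini and Clifford, Kodaira vanishing, and
Mumford's criterion: a coherent sheaf $\cf$ on a projective space is spanned if
$H^i(\cf(-i))=0$ for all $i>0$ (\cite{L2}, Theorem~1.8.3). Four further results
are needed. The first two serve only for $\Delta\leq1$, and the second supplies
the list to which (ii)~(a) refers. The first three are also prerequisites
in~\cite{I3}.

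\begin{thma}[del Pezzo, Bertini; see \cite{EH}]
If $\Delta=0$, then $X$ is a projective space, a quadric, a rational normal
curve, the Veronese surface, or a scroll over $\PP^1$ of dimension at least
two.
\end{thma}

\begin{thmb}[del Pezzo, Fano, Iskovskikh, Fujita; see \cite{F1}]
If $\Delta=1$ and $r\geq2$, then $-K=(r-1)H$ and $X$ is one of the following,
called the classical del Pezzo manifolds.

With $b_2=1$: $v_3(\PP^2)$, $v_2(\PP^3)$ and, for $r\geq3$, a cubic
hypersurface, a complete intersection of two quadrics, or a linear section of
the Grassmannian of lines in $\PP^4$.

With $b_2\geq2$: an anticanonically embedded surface with $3\leq d\leq8$; one
of $\PP^2\times\PP^2$, $\PP(T_{\PP^2})$, $\PP^1\times\PP^1\times\PP^1$, with
$d=6$; or $\PP^3$ blown up at a point, with $d=7$.
\end{thmb}

\begin{thmc}[Barth, Larsen; see \cite{L2}, Section 3.2]
If $r\geq s+2$, then $b_2(X)=1$ and $\Pic(X)=\mathbb Z H$.
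\end{thmc}

\begin{thmd}[Le Potier; see \cite{L2}, Theorem 7.3.5]
If $\ce$ is an ample vector bundle on a complex projective manifold $M$, then
$H^i(M,\omega_M\otimes\ce)=0$ for $i\geq\rank\ce$.
\end{thmd}

\section{Proof of the theorem}\label{S3}

Our first task is $(*)$. The first paragraph of its proof is Lazarsfeld's
argument from \cite{L1}.

\begin{prop}\label{regular}
$H^1(X,\co_X)=0$.
\end{prop}

\begin{proof}
A general linear projection $\pi:X\to\PP^r$ is finite and flat of degree $d$.
The trace gives a splitting $\pi_*\co_X=\co\oplus\cf^*$, with $\cf$ locally free
of rank $d-1$. We have $H^j(\cf^*(-j))=0$ for $0\leq j\leq r-1$: for $j=0$
because $X$ is connected, and for $j>0$ by Kodaira vanishing on $X$. By Serre
duality, $H^i(\cf(-1-i))=0$ for all $i>0$. Thus $\cf(-1)$ is spanned.

The space $\Hom(\cf(-1),\co)=H^0(\cf^*(1))$ has dimension
$h^0(\co_X(1))-(r+1)=s$. A non-zero map from a spanned bundle to $\co$ sends
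some global section to $1$, so it is a split surjection, and its kernel is again
spanned. Using this $s$ times, we get $\cf(-1)=\co^{\oplus s}\oplus\cg$, with
$\cg$ spanned of rank $d-1-s=\Delta$. In other words,
$$\pi_*\co_X=\co\oplus\co(-1)^{\oplus s}\oplus\cg^*(-1).$$
Therefore $H^1(X,\co_X)$ is dual to
$H^{r-1}(\PP^r,\omega_{\PP^r}\otimes\cg(1))$. Since $\cg(1)$ is either zero or
ample of rank $\Delta\leq r-1$, this group vanishes by Theorem~D.
\end{proof}

From here to the end of Proposition~\ref{plane} we assume that
\begin{equation}\label{range}
\Delta\geq2\qquad\text{and}\qquad r\leq s+1 .
\end{equation}
In particular $r\geq3$. On a regular manifold the adjoint system can be read off
from a curve section, by a classical argument (cf.\ \cite{S}).

\begin{lem}\label{adjoint}
We have $h^0(X,A)=g=\Delta$, and $|A|$ has no base points.
\end{lem}

\begin{proof}
Fix any $x\in X$. Cutting with general hyperplanes through $x$, we obtain
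connected manifolds $X=X_r\supset\cdots\supset X_1=C\ni x$, with $\dim X_i=i$.
Proposition~\ref{regular} and Kodaira vanishing give $H^1(\co_{X_i})=0$ for all
$i\geq2$. So $h^0(\co(1))$ drops by exactly one at each step, and
$h^0(\co_C(1))=s+2$. As $d\leq r+s\leq 2s+1$, this number exceeds $d/2+1$, and
$\co_C(1)$ is non-special by Clifford's theorem. Riemann--Roch now gives
$g=d-s-1=\Delta$. It follows that $g\leq s$, whence $d\geq 2g+1$.

For $i\geq2$ consider the sequence
$$0\to\co_{X_i}(K_{X_i}+(i-2)H)\to\co_{X_i}(A)\to\co_{X_{i-1}}(A)\to0 .$$
The first term has no sections, because its intersection number with $H^{i-1}$
is $2g-2-d<0$. Its $H^1$ vanishes too, by Kodaira's theorem if $i\geq3$, and by
duality and $H^1(\co_{X_2})=0$ if $i=2$. Hence restriction is an isomorphism
$H^0(X,A)\simeq H^0(C,K_C)$. Since $g\geq2$, some section of $K_C$ is non-zero
at $x$, and so is its extension to $X$.
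\end{proof}

Thus $|A|$ defines a non-constant morphism $\varphi:X\to\PP^{g-1}$. The
dimension $m$ of its image satisfies $1\leq m\leq g-1\leq r-2$. The next lemma
is~$(**)$.

\begin{lem}\label{fibre}
Let $P$ be a connected component of a general fibre of $X\to\varphi(X)$. Either
$m=1$ and $P$ is a smooth quadric of dimension $r-1$, or $m=2$ and $P$ is a
linear space of dimension $r-2$.
\end{lem}

\begin{proof}
$P$ is smooth of dimension $r-m$, and both $A|_P$ and its normal bundle in $X$
are trivial. Hence $K_P=-(r-1)H|_P$, and the sectional genus $g_P$ of $P$
satisfies
$$2g_P-2=\bigl(K_P+(r-m-1)H|_P\bigr)\cdot(H|_P)^{r-m-1}=-m\deg P .$$
As $g_P\geq0$, we must have $m\deg P=2$.
\end{proof}

We treat quadrics first. The two devices used to restrict the splitting type, a
count of quadratic equations and the degree of the discriminant, appear in
Fujita's work on sectional genus two (\cite{F2}, \S3; see also \cite{Is}, \S3).

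\begin{prop}\label{quadric}
If $m=1$, then $X$ is as in {\rm(iv)} or {\rm(ii)~(b)}.
\end{prop}

\begin{proof}
By Proposition~\ref{regular}, the Stein factorisation of $\varphi$ gives a
morphism $f:X\to\PP^1$, whose general fibre $P$ is a smooth quadric. Write
$$\ce=f_*\co_X(H)=\co(e_0)\oplus\cdots\oplus\co(e_r),\qquad a=\textstyle\sum e_i .$$
Since $H^0(\co_X(1))\to H^0(\co_P(1))$ is onto, $\ce$ is spanned at a general
point, so all $e_i\geq0$. Hence $|L|$ defines a morphism
$\psi:\PP(\ce)\to\PP^n$. The surjection $f^*\ce\to\co_X(H)$ factors the
embedding of $X$ through $\psi$. So $X$ is a divisor in $\PP(\ce)$, with
$L|_X=H$, and $X\in|2L+bF|$ for some integer $b$. We have
$$n=h^0(\ce)-1=a+r,\qquad d=2a+b,\qquad\Delta=a+b-1 .$$
The conditions $r\leq s+1$ and $d\leq n$ become
\begin{equation}\label{ab}
r-1\leq a\leq r-b .
\end{equation}
In particular $b\leq1$.

Let $k$ be the number of indices with $e_i=0$. We claim that
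\begin{equation}\label{zeros}
k\leq\max(0,b+1).
\end{equation}
If $k>0$, the quotient $\ce\to\co^{\oplus k}$ defines a subvariety
$\PP^1\times\PP^{k-1}$ of $\PP(\ce)$, on which $\psi$ is the second projection.
There the equation of $X$ reads $\sum_{j=0}^b t_0^jt_1^{b-j}\theta_j$, where
$t_0,t_1$ are coordinates on $\PP^1$ and the $\theta_j$ are quadratic forms on
$\PP^{k-1}$; the sum is empty if $b<0$. A common zero $p$ of the $\theta_j$
would give a curve $\PP^1\times\{p\}\subset X$ contracted by $\psi$, which is
impossible. So there are at least $k$ of these forms, proving \eqref{zeros}.

{\it Suppose $b\geq-1$.} Then \eqref{ab} and \eqref{zeros} give
$$r-b\geq a\geq r+1-k\geq r-b .$$
Hence $k=b+1$ and all non-zero $e_i$ equal $1$. For $b=1,0,-1$ we obtain rows
(a), (b), (c) of (iv).

{\it Suppose $b\leq-2$.} Then all $e_i\geq1$, so $r+1\leq a\leq r-b$. In fibre
coordinates $x_i\in H^0(L-e_iF)$, the equation of $X$ is $\sum c_{ij}x_ix_j$,
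where $c_{ij}=c_{ji}$ is a binary form of degree $e_i+e_j+b$. The form
$\det(c_{ij})$ is non-zero because $P$ is smooth. Taking its degree, we find
$$0\leq 2a+(r+1)b\leq 2r+(r-1)b .$$
As $r\geq3$, either $b=-2$, or $(b,r,a)=(-3,3,6)$.

Let $b=-2$. If $a=r+2$ we are in row (e). If $a=r+1$, then
$\PP(\ce)=\PP^1\times\PP^r$ and $X$ has bidegree $(0,2)$, so
$X=\PP^1\times Q^{r-1}$. Moreover $r=\Delta+2\geq4$. This is row (d).

Finally, let $(b,r,a)=(-3,3,6)$, so that $d=9$. Here $c_{ij}=0$ whenever
$e_i=e_j=1$. The type $(1,1,1,3)$ is excluded, since $x_3$ would divide the
equation. So $e=(1,1,2,2)$, and the equation can be written $y_0x_3-y_1x_2$,
with $y_0,y_1\in H^0(L-F)$. By smoothness of $P$, the forms $y_0,y_1,x_2,x_3$
are independent on a general fibre. They define an injection
$\co(1)^{\oplus2}\oplus\co(2)^{\oplus2}\to\ce$, which is an isomorphism because
the degrees agree. In these coordinates $y_0x_3-y_1x_2$ is the equation of the
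relative Segre embedding
$$\PP(\co^{\oplus2})\times_{\PP^1}\PP(\co(1)\oplus\co(2))\subset
\PP\bigl(\co^{\oplus2}\otimes(\co(1)\oplus\co(2))\bigr).$$
Thus $X$ is the Segre product $\PP^1\times\mathbb F_1$ of (ii)~(b).
\end{proof}

For $m=2$ the main point is that an adjoint divisor has too small a degree to be
singular. The intersection number computed below is modelled on the usual lower
bound for the Seshadri constants of the determinant of a very ample vector
bundle (cf.\ \cite{BSS}).

\begin{lem}\label{smooth}
If $m=2$, then every divisor in $|A|$ is smooth.
\end{lem}

\begin{proof}
Note that $r-2\geq m=2$. For a linear space $P\subset X$ of dimension $r-2$, let
$N$ be its normal bundle in $X$. Consider the conditions
\begin{equation}\label{chern}
A|_P=0,\qquad c_1(N)=0,\qquad c_2(N)=0 .
\end{equation}
They express the vanishing of three integers which are locally constant on the
projective scheme parametrising all such $P$. Hence the spaces satisfying
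\eqref{chern} sweep out a closed subset of $X$. By Lemma~\ref{fibre} this subset
is dense, so it is all of $X$.

Suppose that a non-zero $\sigma\in H^0(X,A)$ vanishes to order at least two at a
point $x$. Choose $P\ni x$ satisfying \eqref{chern}. Since $P$ is cut out by
linear forms, $\ci_P(1)$ and $N^*(1)$ are spanned. Since $A|_P$ is trivial,
$\sigma$ vanishes on $P$. It therefore induces a section $\bar\sigma$ of
$\ci_P/\ci_P^2=N^*$, and $\bar\sigma(x)=0$.

We claim that $\bar\sigma=0$. If not, let $k\geq0$ be the degree of the
divisorial part of its zero scheme. Removing this part, we get a section of
$N^*(-k)$ whose zero scheme $Z$ is empty or of codimension two, and has degree
$c_2(N^*(-k))=k^2$. If $k=0$, then $Z$ is empty and $\bar\sigma$ vanishes
nowhere, contrary to $\bar\sigma(x)=0$. So $k\geq1$ and $Z\neq\emptyset$. The
Koszul complex then gives a surjection $N^*(1)\to\ci_{Z/P}(1-k)$ from a spanned
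bundle onto a non-zero sheaf without sections. This is absurd, and the claim
follows.

Let $\mu:\widetilde X\to X$ be the blowing-up of $P$, with exceptional divisor
$E$. By the claim, $\mu^*A-2E$ is effective. The class $M=\mu^*H-E$ is spanned,
and it restricts to the tautological class on $E=\PP(N^*(1))$. By \eqref{chern},
$N^*(1)$ has the Chern classes of $\co(1)^{\oplus2}$. So $E\cdot M^{r-1}$ equals
the degree of the Segre product $\PP^1\times\PP^{r-2}$, which is $r-1$. As
$\mu^*A$ is trivial on $E$, we also have
$\mu^*A\cdot M^{r-1}=A\cdot H^{r-1}=2g-2$. Consequently
$$0\leq(\mu^*A-2E)\cdot M^{r-1}=2(g-r),$$
whereas $g=\Delta\leq r-1$.
\end{proof}

The bundles met in the next proof are known from the theory of uniform bundles
(see \cite{E}, \cite{OSS}). We identify them directly.

\begin{prop}\label{plane}
If $m=2$, then $X$ is as in {\rm(ii)~(c)}.
\end{prop}

\begin{proof}
If the differential of $\varphi:X\to\PP^{g-1}$ failed to be surjective at some
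point, a suitable hyperplane would pull back to a divisor singular there. So, by
Lemma~\ref{smooth}, $g=3$ and $\varphi:X\to\PP^2$ is a smooth morphism. Its
fibres are connected, since $\PP^2$ is simply connected, and they all have
degree one, by Lemma~\ref{fibre} and flatness. Hence $X$ is the scroll
$\PP(\ce)$, where $\ce=\varphi_*\co_X(H)$ is ample of rank $r-1\geq3$. From
$$\varphi^*\co(1)=\co_X(A)=\varphi^*(\omega_{\PP^2}\otimes\det\ce)$$
we get $c_1(\ce)=4$. Put $\cv=\ce(-1)$. On any line, $\cv$ splits into summands
of non-negative degree, with total degree $5-r$. So either $r=5$ and the
splitting type is always $(0,0,0,0)$, or $r=4$ and it is always $(0,0,1)$.

We check that $\cv$ is spanned, using Mumford's criterion. The group
$H^2(\cv(-2))$ is dual to $H^0(\cv^*(-1))$, which is zero by restriction to
lines. Set $u=h^1(\cv(-2))$ and $v=h^1(\cv(-1))$. For each line $\ell$, with
equation $\lambda$, we have an exact sequence
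$$H^0(\cv(-1)|_\ell)\longrightarrow H^1(\cv(-2))
\stackrel{\lambda}{\longrightarrow}H^1(\cv(-1))\longrightarrow0 .$$
The first term has dimension at most one, so $u\leq v+1$. Assume $v>0$, and let
$\xi$ range over the non-zero linear functionals on $H^1(\cv(-1))$. As in Hopf's
lemma on bilinear maps, view $\xi\circ\lambda=0$ as a system of $u$ equations of
bidegree $(1,1)$ on $\PP^2\times\PP^{v-1}$. This variety has dimension
$v+1\geq u$, so there is a solution, contradicting the surjectivity of $\lambda$.
Hence $v=0$ and $\cv$ is spanned. In particular $H-A$ is spanned, so
$-K=(r-2)H+(H-A)$ is ample and $X$ is Fano.

Recall that a spanned bundle on $\PP^2$ with $c_1=0$ is trivial. For $r=5$ this
gives $\ce=\co(1)^{\oplus4}$, that is, $X=\PP^2\times\PP^3$.

Let $r=4$, and suppose first that $\cv(-1)$ has a non-zero section. On each line
this section vanishes identically or nowhere. If it had a zero, it would vanish
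on all lines through that point, hence everywhere. So $\co(1)$ is a subbundle of
$\cv$. The quotient is spanned with $c_1=0$, hence trivial, and the extension
splits. Thus $\ce=\co(1)^{\oplus2}\oplus\co(2)$.

If instead $H^0(\cv(-1))=0$, then $h^0(\cv)\leq h^0(\cv|_\ell)=4$, and there is
an exact sequence of vector bundles
$$0\to\co(-1)\to\co^{\oplus4}\to\cv\to0 .$$
The first map is given by four linear forms without common zeros. After a change
of basis they are the three coordinates and $0$, so
$\ce=T_{\PP^2}\oplus\co(1)$ by the Euler sequence.

In these three cases $d=c_1(\ce)^2-c_2(\ce)$ equals $10$, $11$ and $10$
respectively.
\end{proof}

\begin{proof}[End of the proof of the theorem]
We now drop assumption \eqref{range}. If $\Delta=0$, Theorem~A places $X$ in (i)
or (iii); note that the quadric surface is a scroll, and that an ample bundle of
rank $r$ on $\PP^1$ has degree at least $r$. If $\Delta=1$, then $r\geq2$ and
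Theorem~B places $X$ in (i) or (ii)~(a). If $\Delta\geq2$ and $r\leq s+1$, we
conclude by Lemma~\ref{fibre} and Propositions~\ref{quadric} and~\ref{plane}.

There remains the case $\Delta\geq2$, $r\geq s+2$. By Theorem~C, $b_2(X)=1$ and
$K=cH$ for some integer $c$. We show that $c<0$ by a crude form of Castelnuovo's
argument. Let $C$ be a general curve section of $X$, and $Z$ a general
hyperplane section of $C$. Then $Z$ consists of $d$ distinct points spanning
$\PP^s$. Given $z\in Z$, there is a hyperplane of $\PP^s$ which avoids $z$ and
contains $s$ other points of $Z$. Adding one hyperplane for each remaining
point, we get a hypersurface of degree $d-s\leq r$ which contains
$Z\setminus\{z\}$ but not $z$. Hence, for every $j\geq r$, the map
$H^0(\co_C(j))\to H^0(\co_Z(j))$ is onto, and so $H^1(\co_C(j-1))$ injects into
$H^1(\co_C(j))$. These groups vanish for large $j$, and therefore
$H^1(\co_C(j))=0$ for all $j\geq r-1$. But $\omega_C=\co_C(c+r-1)$ has non-zero
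$H^1$. Thus $c<0$, and $X$ is in class~(i).
\end{proof}

\begin{remone}
The manifolds in (ii) and (iii) are given explicitly. To realise a row of (iv),
note that $2e_i+b\geq0$ for all $i$. So $|2L+bF|$ has no base points, and a
general member $X$ is smooth. It is connected, because its fibres over $\PP^1$
are. In rows (c)--(e), $L$ is very ample. In rows (a) and (b), recall that
$\PP(\ce)\subset\PP^1\times\PP^n$ is defined by equations of bidegree $(1,1)$.
So, in the notation of Proposition~\ref{quadric}, a non-empty fibre of $\psi$ is
either a reduced point or a curve $\PP^1\times\{p\}$ with $p\in\PP^{k-1}$. For
general $X$ the $b+1=k$ forms $\theta_j$ have no common zero, and $X$ meets each
such curve in a scheme of length $b\leq1$. Hence $\psi$ embeds $X$ in all five
cases. The image is non-degenerate and linearly normal, because $L-X=-L-bF$ has
no cohomology.
\end{remone}

\end{document}
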